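\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Reduced Words, Coprime Pairs, and the Geometric Complexity\\ of Three-Strand Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jug\'e counted the braids on three strands according to their geometric complexity.
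He expressed the resulting generating function in terms of the Euler totient and showed that it is not holonomic.
We give a short proof of his theorem.
The complexity of a braid is the total length of two reduced words in a free group.
For a braid in a suitable normal form, these words can be written down with at most one cancellation.
This gives a closed formula for the complexity of every three-strand braid, and it only remains to sum geometric series.
\end{abstract}

\section{Introduction}

There are two natural ways to measure the size of a braid.
One can spell it as a word in some generators and count the letters,
or one can let it deform a drawing on a punctured disk and count how often the result meets a fixed drawing.

The first measure leads to the usual growth series.
For the group $B_3$ of braids on three strands, this series is rational both for the Garside generators~\cite{charney}
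and for the Artin generators~\cite{mairesse,sabalka}.
The second measure is the geometric norm $\|\beta\|$ of Dynnikov and Wiest~\cite{dw}.
Its growth series was introduced by Jug\'e~\cite{juge}, who found that it behaves very differently.

\begin{maintheorem}[Jug\'e]
The series $\calB_3(z)=\sum_{\beta\in B_3}z^{\|\beta\|}$ satisfies
\[\calB_3(z)=2\,\frac{1+2z^2-z^4}{z^2(1-z^4)}\sum_{n\geq3}\varphi(n)z^{2n}+\frac{z^2(1-3z^4)}{1-z^4},\]
where $\varphi$ is the Euler totient. It is not holonomic, and in particular it is neither rational nor algebraic.
\end{maintheorem}

The only earlier proof that we know of is the one in~\cite{juge}.
It encodes systems of curves by integer coordinates and then has to decide which coordinates describe a connected curve.
This is done by attaching a permutation to each system, computing that permutation in several cases, and testing whether it is a cycle.
The resulting coprimality conditions are collected in multiple sums.
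Non-holonomy is then deduced from the Chinese remainder theorem and Dirichlet's theorem on primes.

We enumerate the braids themselves, so that no question of connectedness arises.
First, we write $\|\beta\|$ as the sum of two word lengths in a free group.
Second, we write each braid as an alternating word times a power of the half twist $\Delta$.
Each letter of the alternating word acts on the two lengths as a step of Euclid's algorithm run backwards, which accounts for the totient.
Each factor $\Delta$ adds four letters, with one possible exception, which accounts for the rational factor.
Finally, a radial limit shows that the series has infinitely many singularities.

The individual tools are classical.
The action of braids on a free group and the study of its cancellations go back to Artin~\cite{artin}; see also~\cite{bd}.
Removing bigons is the standard way to tighten curves~\cite{dw,fm,fgrrw}.
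The normal form is a version, for braids rather than conjugacy classes, of Murasugi's~\cite{murasugi}, and a close variant is~\cite[Theorem~3.4]{datta}.
Coprime pairs are listed by the Calkin--Wilf tree~\cite{cw}, and it is well known that $B_3$ acts on closed curves through Euclid's algorithm (see~\cite[Section~3.1]{yh}).
Radial limits at roots of unity are an old device for Lambert-type series~\cite{knopp}, and general results on series with multiplicative coefficients can be found in~\cite{bbc}.
Our contribution is the formula for the norm (Proposition~\ref{pro:norm}) and the count that follows from it.
Beyond textbook facts, everything that we use is proved below.

\section{Braids, Laminations and Reduced Words}

\subsection{Braids and Their Norms}

Recall that $B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$, and put $\Delta=\sigma_1\sigma_2\sigma_1$.
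We write $\beta\mapsto\overline\beta$ for the automorphism that sends each $\sigma_i$ to $\sigma_i^{-1}$. It sends $\Delta$ to $\Delta^{-1}$.

Fix real points $-1=p_0<p_1<p_2<p_3<p_4=1$.
The group $B_3$ is the group of isotopy classes of homeomorphisms of the closed unit disk that fix the boundary pointwise and permute $p_1,p_2,p_3$ (see~\cite{birman}).
The generator $\sigma_i$ is the clockwise half twist supported near $[p_i,p_{i+1}]$.
We compose from right to left, and we extend homeomorphisms by the identity to the sphere $\CC\cup\{\infty\}$.
The opposite conventions on twists and on composition only permute the braids, so they do not affect any count.

For $0\leq i\leq3$, let $e_i$ be the open interval $(p_i,p_{i+1})$, and let $\bL_i$ be the vertical line through its midpoint, oriented upwards.
The \emph{trivial lamination} is $\bL=\bL_1\cup\bL_2$, and the \emph{trivial curve diagram} is $\bD=[-1,1]$.

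\begin{definition}[Geometric norm~\cite{dw}]
The \emph{norm} $\|\beta\|$ of a braid $\beta$ is the least cardinality of $h(\bL)\cap\bD$, where $h$ ranges over the homeomorphisms representing $\beta$.
\end{definition}

This is the laminated norm of~\cite{juge}. The diagrammatic norm of~\cite{juge} minimises the cardinality of $h(\bD)\cap\bL$ instead.
Applying $h^{-1}$ to this set shows that it equals $\|\beta^{-1}\|$. Both norms therefore have the same generating function.

\subsection{From Laminations to Words}

Let $F$ be the fundamental group, based at $\infty$, of the sphere minus $\{p_0,\ldots,p_4\}$, and let $x_i\in F$ be the class of the loop $\bL_i\cup\{\infty\}$.
The punctured sphere deformation retracts onto these four loops, so $F$ is free on $x_0,x_1,x_2,x_3$.
We identify each $y\in F$ with its reduced word, whose length we denote by $|y|$.

Since the complement of $\bD$ in the sphere is simply connected, the class of a loop that meets $\bD$ finitely many times can be read along the loop.
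One writes $x_i$ for an upward crossing of $e_i$, writes $x_i^{-1}$ for a downward crossing, and writes nothing when the loop only touches $e_i$.

Braids act on $F$ by automorphisms. The generator $\sigma_i$ fixes $x_j$ for $j\neq i$, and
\begin{equation}\label{eq:action}
\sigma_i(x_i)=x_{i-1}x_i^{-1}x_{i+1},\qquad \sigma_i^{-1}(x_i)=x_{i+1}x_i^{-1}x_{i-1},
\end{equation}
as Figure~\ref{fig:action} shows. In particular, every braid fixes $x_0$ and $x_3$.

\begin{figure}[!ht]
\begin{center}
\begin{tikzpicture}[scale=1.15,>=stealth]
\draw (0,0) -- (4,0);
\foreach \i in {0,1,2,3} {
  \draw[->,thick] ({\i+0.5},-1) -- ({\i+0.5},1);
  \node[above] at ({\i+0.5},1) {$x_{\i}$};}
\foreach \i in {0,1,2,3,4} {
  \draw[fill=white] (\i,0) circle (0.06);
  \node[below] at (\i,-0.02) {\small $p_{\i}$};}
\begin{scope}[xshift=6cm]
\draw (0,0) -- (4,0);
\draw[->,thick] (0.5,-1) -- (0.5,0) arc (180:0:0.5) arc (180:360:0.5) -- (2.5,1);
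\node[above] at (2.5,1) {$x_0x_1^{-1}x_2$};
\foreach \i in {0,1,2,3,4} {
  \draw[fill=white] (\i,0) circle (0.06);
  \node[below] at (\i,-0.02) {\small $p_{\i}$};}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The generators of $F$ (left) and the image of $x_1$ under $\sigma_1$ (right)}
\label{fig:action}
\end{figure}

\begin{proposition}\label{pro:length}
Every braid $\beta\in B_3$ satisfies $\|\beta\|=|\beta(x_1)|+|\beta(x_2)|$.
\end{proposition}

\begin{proof}
Let $h$ represent $\beta$, with $h(\bL)\cap\bD$ finite.
The word read along $h(\bL_i)$ represents $\beta(x_i)$, so $h(\bL_i)$ meets $\bD$ at least $|\beta(x_i)|$ times.

Conversely, among the smooth representatives $h$ for which $h(\bL)$ is transverse to $\bD$, take one with the fewest crossings.
It suffices to show that the two words read along $h(\bL)$ are reduced.
If one is not, then some arc of $h(\bL)$, lying in the upper or the lower half-disk, has both ends on the same interval $e_j$.
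Together with a segment of $e_j$, it bounds a bigon that contains no puncture.
Any other arc of $h(\bL)$ inside this bigon cuts off a smaller one, so we may assume that there is no such arc.
Pushing the arc across the bigon then removes two crossings, a contradiction.
\end{proof}

In~\cite{juge}, curves may also be deformed outside the disk, as long as the points $p_0,\ldots,p_4$ stay fixed.
This does not change $\beta(x_i)$, so the lower bound above still holds and the norm is the same.

We call $(u,v)=(\beta(x_1),\beta(x_2))$ the \emph{word pair} of $\beta$.
By~\eqref{eq:action}, multiplying $\beta$ on the right by a generator changes its word pair as follows:
\begin{equation}\label{eq:rules}
\sigma_1:(x_0u^{-1}v,\;v),\qquad \sigma_2:(u,\;uv^{-1}x_3),\qquad \sigma_2^{-1}:(u,\;x_3v^{-1}u).
\end{equation}
Applying the rules for $\sigma_1$, $\sigma_2$ and $\sigma_1$ in turn, we find that the word pair of $\beta\Delta$ is
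\begin{equation}\label{eq:delta}
(T(v),T(u)),\qquad\text{where } T(y)=x_0y^{-1}x_3 .
\end{equation}
Finally, the two words in~\eqref{eq:action} are reversals of each other.
Hence the words of $\overline\beta$ are those of $\beta$ read backwards, and $\|\overline\beta\|=\|\beta\|$.

\section{Computing the Norm of a Braid}

\subsection{Alternating Words}

\begin{definition}[Alternating words and labels]
Let $W$ be the set of words over $\{\sigma_1,\sigma_2^{-1}\}$, and let $\overline W$ be the set of words over $\{\sigma_1^{-1},\sigma_2\}$.
These sets share only the empty word. We call their elements \emph{alternating words}.

Each $w\in W$ has a \emph{label}. The empty word has label $(1,1)$.
If $w$ has label $(a,b)$, then $w\sigma_1$ has label $(a+b,b)$ and $w\sigma_2^{-1}$ has label $(a,a+b)$.
\end{definition}

\emph{The label is a bijection from $W$ to the set of pairs of coprime positive integers}~\cite{cw}.
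Indeed, both steps preserve the greatest common divisor, and neither produces $(1,1)$.
Any other coprime pair is produced by exactly one step from exactly one coprime pair, namely $(a-b,b)$ if $a>b$ and $(a,b-a)$ if $a<b$.

Call a non-empty reduced word of $F$ \emph{inner} if its first and last letters belong to $\{x_1^{\pm1},x_2^{\pm1}\}$.

\begin{lemma}\label{lem:shape}
Let $w\in W$ have label $(a,b)$ and word pair $(u,v)$. Then $|u|=2a-1$ and $|v|=2b-1$. Moreover,
\begin{itemize}
\item $u=x_1$ if $a=1$, and $u=x_0u'$ with $u'$ inner if $a>1$;
\item $v=x_2$ if $b=1$, and $v=x_3v'$ with $v'$ inner if $b>1$.
\end{itemize}
\end{lemma}

\begin{proof}
The statement holds for the empty word. Assume that it holds for $w$.
Then $u$ and $v$ begin with different letters, and both end in $\{x_1^{\pm1},x_2^{\pm1}\}$.
So $u^{-1}v$ and $v^{-1}u$ are reduced as written, are inner, and have length $2(a+b)-2$.
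By~\eqref{eq:rules}, the statement holds for $w\sigma_1$ and for $w\sigma_2^{-1}$.
\end{proof}

\subsection{Adding Half Twists}

\begin{proposition}\label{pro:norm}
Let $w\in W$ have label $(a,b)$. Then $\|w\|=2(a+b-1)$ and, for all $j\geq1$,
\[\|w\Delta^{j}\|=\|w\|+4j-2\cdot\one_{b>1},\qquad \|w\Delta^{-j}\|=\|w\|+4j-2\cdot\one_{a>1}.\]
\end{proposition}

\begin{proof}
The value of $\|w\|$ comes from Proposition~\ref{pro:length} and Lemma~\ref{lem:shape}, whose notation we keep.
By~\eqref{eq:delta}, we have $\|w\Delta^{\pm j}\|=|T^{\pm j}(u)|+|T^{\pm j}(v)|$.

Call a non-empty reduced word $y$ \emph{safe} if it neither begins with $x_3$ nor ends with $x_0$.
In that case $T(y)=x_0y^{-1}x_3$ is reduced as written and is safe again, so $|T^j(y)|=|y|+2j$.
The word $u$ is safe, and so is $v$ if $b=1$.
If $b>1$, then $T(v)=x_0(v')^{-1}$ is safe and has length $|v|$, so $|T^j(v)|=|v|+2j-2$.
This proves the formula for $w\Delta^j$.

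Since $T^{-1}(y)=x_3y^{-1}x_0$, the formula for $w\Delta^{-j}$ follows by exchanging $x_0$ with $x_3$ and $(u,a)$ with $(v,b)$ in this argument.
\end{proof}

Words of $\overline W$ are covered by the identity $\|\overline w\Delta^{j}\|=\|w\Delta^{-j}\|$.

\begin{example}
For $m\geq0$, the powers $3m+1$, $3m+2$ and $3m+3$ of $\sigma_2\sigma_1$ are $\sigma_1^{-1}\Delta^{2m+1}$, $\sigma_2\Delta^{2m+1}$ and $\Delta^{2m+2}$.
Their norms are $8m+6$, $8m+8$ and $8m+10$.
This agrees with the formula $\|(\sigma_2\sigma_1)^k\|=2\lfloor(4k-1)/3\rfloor+4$ given in~\cite{dw}.
\end{example}

\subsection{A Normal Form}

\begin{proposition}\label{pro:normal}
Every braid of $B_3$ can be written in exactly one way as $w\Delta^j$, where $w$ is an alternating word and $j\in\ZZ$.
\end{proposition}

\begin{proof}
Write the braid as $w\Delta^j$, with $w$ a word in $\sigma_1^{\pm1},\sigma_2^{\pm1}$ that is as short as possible.
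If $w$ is not alternating, it has two adjacent letters that are either mutually inverse or of the form $\sigma_i^{e}\sigma_{3-i}^{e}$, with $e=\pm1$.
In the first case we delete them.
In the second case we replace them by $\sigma_{3-i}^{-e}\Delta^{e}$, and we move $\Delta^e$ to the right using $\Delta^e\sigma_t=\sigma_{3-t}\Delta^e$.
Either way $w$ gets shorter, a contradiction. This proves existence.

Now suppose that $w\Delta^j=w'\Delta^{j'}$, with $w$ and $w'$ alternating.
By Proposition~\ref{pro:norm}, an alternating word is the only element of least norm in its coset $w\langle\Delta\rangle$.
Hence $w$ and $w'$ represent the same braid, and $j=j'$, since otherwise $\|w\Delta^{j-j'}\|>\|w\|$.
Let $(u,v)$ be the word pair of that braid.
By Lemma~\ref{lem:shape}, a non-empty word of $W$ makes $u$ or $v$ begin with $x_0$ or $x_3$.
A word of $\overline W$ never does, since its two words are reversals of those in the lemma.
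So $w$ and $w'$ both lie in $W$ or both lie in $\overline W$, and by symmetry we may assume the former.
The lengths of $u$ and $v$ then determine the label, and the label determines the word. Thus $w=w'$.
\end{proof}

\section{Counting Braids on Three Strands}

All norms are even and at least $2$, so we put $k(\beta)=\frac12\|\beta\|-1$.
As in~\cite{juge}, let $g_{3,k}$ be the number of braids of norm $2k+2$, and let $\calG_3(z)=\sum_{k\geq0}g_{3,k}z^k$.
Thus $\calB_3(z)=z^2\calG_3(z^2)$.

A power series is \emph{holonomic} if it satisfies a non-trivial linear differential equation with polynomial coefficients.
Rational and algebraic series are holonomic~\cite[Appendix~B.4]{fs}.
Here is the full statement of~\cite[Theorem~5.1]{juge}.

\begin{theorem}[Jug\'e]\label{thm:main}
We have
\begin{align*}
\calG_3(z)&=2\,\frac{1+2z-z^2}{z^2(1-z^2)}\sum_{n\geq3}\varphi(n)z^n+\frac{1-3z^2}{1-z^2},\\
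\calB_3(z)&=2\,\frac{1+2z^2-z^4}{z^2(1-z^4)}\sum_{n\geq3}\varphi(n)z^{2n}+\frac{z^2(1-3z^4)}{1-z^4}.
\end{align*}
The coefficients are $g_{3,0}=1$ and, for $k\geq1$,
\[g_{3,k}=2\Bigl(\varphi(k+2)-\one_{k\in2\ZZ}+2\sum_{i=1}^{\lfloor k/2\rfloor}\varphi(k+3-2i)\Bigr).\]
Neither $\calG_3$ nor $\calB_3$ is holonomic. In particular, neither is rational or algebraic.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main} -- Step 1: Summing Over Cosets}

Put
\[R(z)=1+\frac{2z}{1-z^2}=\frac{1+2z-z^2}{1-z^2},\qquad \Phi(z)=\sum_{n\geq3}\varphi(n)z^{n-2}.\]
If $w\in W$ has label $(a,b)$, then Proposition~\ref{pro:norm} gives
\[\sum_{j\in\ZZ}z^{k(w\Delta^j)}
=z^{a+b-2}\left(1+\frac{z^{1+\one_{a=1}}+z^{1+\one_{b=1}}}{1-z^2}\right)
=z^{a+b-2}R(z)-\frac{\one_{a=1}\,z^b+\one_{b=1}\,z^a}{1+z}.\]
For each $n\geq2$, exactly $\varphi(n)$ pairs of coprime positive integers have sum $n$.
Summing over all labels, we find that the cosets of the words of $W$ contribute
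\[\bigl(1+\Phi(z)\bigr)R(z)-\frac{2z}{1-z^2}=1+R(z)\Phi(z).\]
The cosets of the words of $\overline W$ contribute the same series.
By Proposition~\ref{pro:normal}, this counts every braid once, except that the powers of $\Delta$ are counted twice.
Since $k(\Delta^j)=2|j|$, we conclude that
\begin{equation}\label{eq:G}
\calG_3(z)=2+2R(z)\Phi(z)-\frac{1+z^2}{1-z^2}=2R(z)\Phi(z)+\frac{1-3z^2}{1-z^2}.
\end{equation}
This is the formula for $\calG_3$, and it yields the formula for $\calB_3$.
The coefficients $g_{3,k}$ are read off from the expansions
\[R(z)=1+2\sum_{i\geq1}z^{2i-1},\qquad \frac{1-3z^2}{1-z^2}=1-2\sum_{i\geq1}z^{2i}.\]

\subsection{Proof of Theorem~\ref{thm:main} -- Step 2: Singularities}

Let $\mu$ be the M\"obius function. The identity $\varphi(n)=\sum_{dm=n}\mu(d)\,m$ gives, for $|z|<1$,
\[f(z):=z+z^2+z^2\Phi(z)=\sum_{n\geq1}\varphi(n)z^n=\sum_{d\geq1}\mu(d)\frac{z^d}{(1-z^d)^2}.\]
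Let $q$ be an odd prime, let $\zeta=e^{2\pi i/q}$, and let $z=r\zeta$ with $0<r<1$.
By the inequality of arithmetic and geometric means,
\[\left|\frac{(1-r)^2z^d}{(1-z^d)^2}\right|\leq\frac{r^d}{(1+r+\cdots+r^{d-1})^2}\leq\frac1{d^2}.\]
As $r\to1$, the fraction on the left tends to $1/d^2$ if $q$ divides $d$, and to $0$ otherwise.
By dominated convergence,
\[\lim_{r\to1}(1-r)^2f(r\zeta)=\sum_{d\,:\,q\mid d}\frac{\mu(d)}{d^2}=-\frac1{q^2}\prod_{p\text{ prime},\,p\neq q}\left(1-\frac1{p^2}\right)\neq0.\]
So $\Phi$ is unbounded near $\zeta$.
The rational functions in~\eqref{eq:G} have poles only at $\pm1$, and $R$ vanishes only at $1\pm\sqrt2$.
Hence $\calG_3$ is unbounded near $e^{2\pi i/q}$, and $\calB_3$ is unbounded near $e^{\pi i/q}$, for every odd prime $q$.

On the other hand, suppose that a function analytic in the open unit disk solves a non-trivial linear differential equation with polynomial coefficients.
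Then it extends analytically across every point of the unit circle at which the leading coefficient does not vanish.
It is therefore unbounded near only finitely many such points.
Thus neither $\calG_3$ nor $\calB_3$ is holonomic, and the theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{artin} E.~Artin, Theorie der Z\"opfe, \emph{Abh. Math. Sem. Univ. Hamburg} 4 (1925), 47--72.

\bibitem{bd} L.~Bacardit and W.~Dicks, Actions of the braid group, and new algebraic proofs of results of Dehornoy and Larue, arXiv:0705.0587.

\bibitem{bbc} J.~P.~Bell, N.~Bruin and M.~Coons, Transcendence of generating functions whose coefficients are multiplicative, \emph{Trans. Amer. Math. Soc.} 364 (2012), 933--959.

\bibitem{birman} J.~S.~Birman, \emph{Braids, Links, and Mapping Class Groups}, Princeton University Press, 1974.

\bibitem{cw} N.~Calkin and H.~S.~Wilf, Recounting the rationals, \emph{Amer. Math. Monthly} 107 (2000), 360--363.

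\bibitem{charney} R.~Charney, Geodesic automation and growth functions for Artin groups of finite type, \emph{Math. Ann.} 301 (1995), 307--324.

\bibitem{datta} A.~Datta, The braid group $B_3$ in the framework of continued fractions, arXiv:2008.02262.

\bibitem{dw} I.~Dynnikov and B.~Wiest, On the complexity of braids, \emph{J. Eur. Math. Soc.} 9 (2007), 801--840.

\bibitem{fm} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{fgrrw} R.~Fenn, M.~T.~Greene, D.~Rolfsen, C.~Rourke and B.~Wiest, Ordering the braid groups, \emph{Pacific J. Math.} 191 (1999), 49--74.

\bibitem{fs} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{juge} V.~Jug\'e, Curve diagrams, laminations, and the geometric complexity of braids, \emph{J. Knot Theory Ramifications} 24 (2015); arXiv:1503.00752.

\bibitem{knopp} K.~Knopp, \"Uber Lambertsche Reihen, \emph{J. Reine Angew. Math.} 142 (1913), 283--315.

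\bibitem{mairesse} J.~Mairesse and F.~Math\'eus, Growth series for Artin groups of dihedral type, \emph{Internat. J. Algebra Comput.} 16 (2006), 1087--1107.

\bibitem{murasugi} K.~Murasugi, \emph{On Closed 3-Braids}, Mem. Amer. Math. Soc. 151, 1974.

\bibitem{sabalka} L.~Sabalka, Geodesics in the braid group on three strands, arXiv:math/0311153.

\bibitem{yh} S.~\"O.~Yurtta\c{s} and T.~Hall, Counting components of an integral lamination, arXiv:1512.08341.

\end{thebibliography}

\end{document}
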